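\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\sgn{\mathrm{sgn}}
\def\sech{\mathrm{sech}}
\def\TR{\mathrm{Tr}}
\def\Proof{\noindent{\it Proof.}\ }
\def\QED{\hfill$\square$\medskip}

\begin{document}

\title{Naive Mean Field Decoding Misses the Bayes Threshold at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The naive mean field (NMF) approximation replaces the stochastic binary
units of a Bayesian decoder by deterministic analog units. For the Sourlas
code with three-body interactions, a replica symmetric calculation indicated
that the analog model gains at high temperature and loses at low
signal-to-noise ratio. We prove both effects for the equilibrium states of
the $r$-body code, for every $r\ge3$ and without assuming replica symmetry.
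Our main result is that the NMF decoder fails, at all temperatures, on a
whole interval of signal-to-noise ratios above the Bayes threshold. More
generally, among the decoders whose units are averages of $M$ binary spins,
$1\le M\le\infty$, exactly one attains this threshold: the binary model at
the critical Nishimori temperature. In particular, maximum likelihood
decoding has a strictly higher threshold than Bayes decoding, and the
ferromagnetic boundary of the Ising $r$-spin glass is reentrant at every
temperature below the Nishimori point, including zero.
\end{abstract}

\maketitle

\section{Introduction}

In the Sourlas code \cite{Sourlas}, a message of $N$ bits is encoded as the
list of all products of $r$ bits, and the list is sent through a Gaussian
channel. The posterior distribution of the message is the Gibbs measure of
an $r$-spin glass with a ferromagnetic bias. The MAP (maximum a posteriori)
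inference takes its ground state. The MPM (maximizer of the posterior
marginals) inference takes the signs of the thermal averages, and it
minimizes the bit error rate when the temperature has the Nishimori value
\cite{Rujan,NW}. The same problem is now known as the Rademacher spiked
tensor model. Korada \& Macris, Lesieur {\it et al.}, and Chen established
the signal-to-noise (S/N) ratio $\lambda_c$ above which the posterior is
correlated with the message \cite{KM,Lesieur,Chen}. We call it the Bayes
threshold.

Thermal averages are expensive, and the NMF approximation avoids them by
using analog units \cite{HT,Bray}. Takata, Shouno, Joe \& Okada applied it
to the Sourlas code \cite{Takata}. They derived replica symmetric equations
and drew the phase diagram for $r=3$. It has a region `A' at high
temperature, where only the analog model retrieves the message, and a region
`B' at low S/N ratio, where only the binary model does. That calculation
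does not determine whether a well-chosen temperature brings the equilibrium
threshold of the analog model down to $\lambda_c$. The retrieval state
competes with a spin glass state, and either may break replica symmetry.

Later rigorous work on the NMF approximation treated matrix models.
Ghorbani, Javadi \& Montanari found an instability of the approximation
\cite{GJM}, and Fan, Mei \& Montanari analyzed its correction by the Onsager
term \cite{FMM}. Variational formulas are also known for mismatched
estimators of rank-one matrices \cite{GKKZ,GJK}.

A mismatched decoder need not lose the threshold. For tensors with a
spherical prior, Jagannath, Lopatto \& Miolane proved that maximum
likelihood attains it \cite{JLM}; referring to \cite{GNS}, they did not
expect this for every prior. For $r=2$, Pei proved that the binary model
attains it at every positive temperature below the Nishimori point
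\cite{Pei}. For $r\ge3$, Nishimori predicted by a replica expansion that the
boundary of the binary model bends toward larger S/N ratios near that point
\cite{Nishimori}. The closest result to ours is Pei's computer-assisted
proof of a two-point form of this prediction \cite{Pei}. For an S/N ratio
$\lambda$ slightly above $\lambda_c$, the binary model fails at a
temperature lying below the critical one by an amount of order
$(\lambda-\lambda_c)^{1/2}$. Pei also certified one colder point for $r=3$
and one for $r=4$.

In this paper, we decide which decoders attain $\lambda_c$, for every
$r\ge3$, every temperature including zero, and every member of the family of
Bray {\it et al.} \cite{Bray} that joins the binary and analog models. No
numerical input is used. We deform the channel at $\lambda_c$ so that its
output still has the free energy of pure noise. The deformations force any
decoder that attains $\lambda_c$ to respond to a local field exactly as the
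Bayes decoder does. A cavity calculation then shows that only one decoder
has this response.

In Sec.~II, we formulate the models and carry out this analysis. In
Sec.~III, we derive the threshold theorem, and we prove that the analog
model is nevertheless superior at high temperature.

\section{Model and Analysis}

\subsection{Formulation of the Sourlas Code}

We fix $r\ge3$. For $e\subset\{1,\dots,N\}$, write $s_e=\prod_{i\in e}s_i$,
and put $a_k=((k-1)!/N^{k-1})^{1/2}$. The message $\xi$ is uniform on
$\{-1,1\}^N$. The received signal and the Hamiltonian are
\begin{equation}
 J_e=\lambda a_r\xi_e+W_e\quad(|e|=r),\qquad
 H_J(s)=a_r\sum_{|e|=r}J_es_e ,
\end{equation}
where $\lambda\ge0$ and the $W_e$ are independent standard Gaussians. Our
signs are chosen so that energies and free energies are maximized. As in the
phase diagram of \cite{Takata}, only the $r$-body products are used. The
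axes of that diagram are $\lambda/\sqrt{2r}$ and $\sqrt{r/2}\,T$ in our
units. For $s$ in the cube $[-1,1]^N$, we set
\[
 m(s)=\xi\cdot s/N,\qquad q(s)=|s|^2/N .
\]
Throughout, $Z$ and $Z'$ are independent standard Gaussians, $c$ and $C$ are
positive constants independent of $N$, and ``w.h.p.'' means with probability
tending to one as $N\to\infty$.

The posterior on $\{-1,1\}^N$ is proportional to $e^{\lambda H_J(\sigma)}$,
so the Nishimori temperature is $1/\lambda$. Given $J$, the message and
independent posterior samples are exchangeable (the Nishimori identity). Let
${\cal Z}(J)$ be the density of the law of $J$ with respect to that of $W$,
and let
\begin{equation}
 \psi(\gamma)=\E\ln\cosh(\gamma+\sqrt\gamma Z)-\frac\gamma2,\qquad
 \phi_\lambda(\rho)=\psi(\lambda^2\rho^{r-1})-\frac{r-1}{2r}\lambda^2\rho^r .
\end{equation}
We use two results of Lesieur {\it et al.} (\cite{Lesieur}, Theorems 1 and 2
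and the overlap formula following them).
\begin{itemize}
\item[(B1)] For every $\lambda>0$,
$N^{-1}\E\ln{\cal Z}(J)\to\max_{\rho\ge0}\phi_\lambda(\rho)$.
\item[(B2)] For almost every $\lambda$, the maximizer $q_\lambda$ is unique,
and a posterior sample $\sigma$ satisfies $m(\sigma)^r\to q_\lambda^r$ in
probability.
\end{itemize}
The Bayes threshold is $\lambda_c=\sup\{\lambda:\max\phi_\lambda=0\}$. The
following description of the transition is known \cite{Zhou,Pei}; we give a
short proof of the form we need.

\begin{lemma}\label{lem:qc}
The function $\phi_{\lambda_c}\le0$ has exactly one positive zero $q_c$, and
$q_\lambda\to q_c$ as $\lambda\downarrow\lambda_c$. With
$\gamma=\lambda_c^2q_c^{r-1}$, we have
$q_c=\E\tanh(\gamma+\sqrt\gamma Z)=\E\tanh^2(\gamma+\sqrt\gamma Z)$.
\end{lemma}

\Proof
We have $2\psi'(\gamma)=\E\tanh(\gamma+\sqrt\gamma Z)
=\E\tanh^2(\gamma+\sqrt\gamma Z)\le\min(\gamma,1)$. Positive critical points
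of $\phi_\lambda$ solve $2\psi'(\gamma)=\rho$ with
$\gamma=\lambda^2\rho^{r-1}$. Since $2r-2>r$, $\phi_\lambda$ is negative on
an interval $(0,c]$, uniformly for $\lambda$ near $\lambda_c$. Hence every
limit point of $q_\lambda$ is a positive maximizer of $\phi_{\lambda_c}$.

Two positive maximizers, together with the maximizer $0$, would give four
positive critical points. We show that there are at most two. Let $Y\ge0$
have density $\sech(\pi y/2)$, so that $\E\cos(xY)=\sech\,x$, and put
$\Omega=(1+Y^2)/2$. Then
\[
 1-2\psi'(\gamma)=e^{-\gamma/2}\,\E\,\sech(\sqrt\gamma Z)=\E e^{-\gamma\Omega}.
\]
With $\alpha=1/(r-1)$, the critical point equation becomes
\[
 \int_0^\infty e^{-\gamma x}x^{-\alpha}
 \bigl[x^\alpha\Pr(\Omega>x)-c_\lambda\bigr]dx=0
\]
for a constant $c_\lambda>0$. The function $x^\alpha\Pr(\Omega>x)$ increases
for $x<1/2$. The density of $Y$ is log-concave and equals $1$ at the origin,
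so its hazard rate is at least $1$. At $x=(1+y^2)/2$, the logarithmic
derivative of $x^\alpha\Pr(\Omega>x)$ is therefore at most
$\alpha/x-1/y<0$. The bracket changes sign at most twice, and Descartes'
rule for Laplace transforms \cite{PS} allows at most two zeros.
\QED

\subsection{Naive Mean Field Approximation}

Let $I(x)=\frac{1+x}2\ln(1+x)+\frac{1-x}2\ln(1-x)\ge x^2/2$. The NMF
equations $s_i=\tanh(\partial_iH_J(s)/T)$ are the stationarity conditions of
$H_J(s)-T\sum_iI(s_i)$. Following \cite{Bray,Takata}, we also consider units
that are averages of $M$ binary spins. Let $\pi_M$ be the law of $s$ when
the $s_i$ are independent averages of $M$ fair signs. For a function $X$ and
a closed subset $S$ of the cube, define
\begin{equation}
 \Phi(X;S)=
 \begin{cases}
 \beta^{-1}\ln\sum_{s\in S}\pi_M(s)e^{\beta X(s)},\quad\beta=M/T, & M<\infty,\\[2pt]
 \max_{s\in S}\bigl[X(s)-T\sum_iI(s_i)\bigr], & M=\infty .
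 \end{cases}
\end{equation}
We omit $S$ when it is the whole cube. The bracket $\langle\cdot\rangle$
denotes the Gibbs average for $M<\infty$, and evaluation at any global
maximizer for $M=\infty$.

The decoder $(M,T)$ uses $X=H_J$. Thus $M=1$ is the binary model and
$M=\infty$ is the analog model. Since $H_J$ is multilinear, every $M$ gives
the MAP inference at $T=0$; we always represent this case by $(\infty,0)$.
As in \cite{Takata}, retrieval means ferromagnetic order. The decoder
{\it retrieves} if $\E\langle1\{|m|\ge\epsilon\}\rangle\to1$ for some
$\epsilon>0$, and it {\it fails} if $\E\langle|m|\rangle\to0$.

Let $H_k(s)=a_k\sum_{|e|=k}W_es_e$, $1\le k\le r$, be independent pure noise
Hamiltonians, with $H_r=H_W$. For a centered Gaussian process $X$, write
$d_X^2=\E(X(s)-X(s'))^2$. We use the following standard facts.
\begin{itemize}
\item[(S1)] Uniformly on the cube,
$a_k^2\sum_{|e|=k}x_e=(N/k)(\sum_ix_i/N)^k+O(1)$. Hence
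$H_J=H_W+\lambda Nm^r/r+O(1)$. With $R=s\cdot s'/N$ and
$\bar q=(q(s)+q(s'))/2$, we have $|s-s'|^2=2N(\bar q-R)$ and
\begin{equation}
 \frac{2N}k(\bar q^k-R^k)-C\le d_{H_k}^2\le k|s-s'|^2 .
 \label{eq:incr}
\end{equation}
\item[(S2)] The suprema over the cube of $|H_k|/(Nq^{k/2})$ and
$|\nabla H_k|/\sqrt N$ are at most $C$, both w.h.p. and in $L^2$. This is
the usual bound on the norm of a Gaussian tensor.
\item[(S3)] $\Phi$ is convex in $X$ and $1$-Lipschitz in the supremum norm.
By Gaussian concentration, our free energies deviate from their means by
$\eta N$ with probability at most $2e^{-c\eta^2N}$. The free energy of a
union of $O(N)$ sets is the largest of their free energies, up to $o(N)$. We
call $S$ {\it negligible} if $\Phi(X;S)\le\Phi(X)-cN$ w.h.p. Then
$\E\langle1_S\rangle\to0$, and $S$ remains negligible if $X$ is changed
uniformly by $o(N)$.
\item[(S4)] Jensen's inequality gives $\E\Phi(H_J)\ge\E\Phi(H_W)\ge0$. For
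fixed $M$, $\Phi$ is $N\ln2$-Lipschitz in $T>0$. Also $\Phi(H_J;S)$ is at
most its value at $(\infty,0)$, and $\Phi(H_W)$ is at least its value at
$(\infty,0)$ minus $NT\ln2$.
\end{itemize}

\subsection{Comparison of Free Energies}

We need Talagrand's positivity principle in the form of Panchenko
(\cite{Panchenko}, Theorem 1). For each $\epsilon>0$ there is a random
function $g$ on the unit sphere of $\mathbb R^N$ with two properties.
Conditionally on auxiliary variables, it is a centered Gaussian process with
variance bounded in terms of $\epsilon$ alone. For every probability measure
on the sphere, two independent samples $w,w'$ from its tilt by $e^g$ satisfy
$\Pr(w\cdot w'\le-\epsilon)\le\epsilon$, on average over $g$.

Combining this principle with Gaussian interpolation \cite{Guerra} gives the
next lemma. Call a centered Gaussian process {\it regular} if its variance
is at most $CN$ and its expected Lipschitz constant is at most $C\sqrt N$.

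\begin{lemma}\label{lem:comp}
Let $U$ be continuous, let $X_1,X_2$ be regular, and let $w$ map $S$ to the
unit sphere. Suppose that $\epsilon>0$, $\Delta\ge0$, and
\[
 d_{X_1}^2-d_{X_2}^2\le\Delta N+C\quad\text{whenever}\quad
 w(s)\cdot w(s')>-\epsilon .
\]
For $M<\infty$,
\[
 \E\Phi(U+X_1;S)\le\E\Phi(U+X_2;S)+\beta\Delta N/4+o(N),
\]
uniformly in $U,S,w$. If $\Delta=0$, the inequality holds also for
$M=\infty$, without the $\Delta$ term.
\end{lemma}

\Proof
Let $M<\infty$. Take $g$ for some $\epsilon'<\epsilon$ and add $g(w(s))$ to
the exponent. This changes the expected free energy by $O(1)$. Take
$X_1,X_2$ independent. Along $\sqrt tX_1+\sqrt{1-t}X_2$, Gaussian
integration by parts gives the derivative
\[
 \frac\beta4\E\langle d_{X_1}^2-d_{X_2}^2\rangle
 \le\frac\beta4(\Delta N+C+C\epsilon'N).
\]
Integrate over $t$, and let $N\to\infty$ and then $\epsilon'\to0$.

For $M=\infty$, cut the cube into $n^N$ equal cells. In each cell meeting
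$S$, keep one point of $S$ maximizing $U-T\sum_iI(s_i)$. This changes the
expected maximum by at most $CN/n$. Replacing the maximum by
$\beta^{-1}\ln\sum e^{\beta(\cdot)}$ changes it by at most
$N\beta^{-1}\ln n$. Apply the preceding argument, and let $N$, $\beta$ and
$n$ tend to infinity in this order.
\QED

\begin{lemma}\label{lem:susc}
Let $S\subset\{q\ge q_0\}$ with $q_0>0$. Let $G$ be regular with
$d_G^2\le C|s-s'|^2$, and let $U,W,G$ be independent. For fixed $h$,
\[
 \E\Phi(U+H_W+hG;S)\le\E\Phi(U+H_W;S)+C'h^2N+o(N),
\]
where $C'$ depends only on $r,q_0,C$.
\end{lemma}

\Proof
Take $w(s)=s/|s|$ and $\epsilon=1/2$. If $R\ge-\bar q/2$, then
$\bar q^r-R^r\ge\frac12\bar q^{r-1}(\bar q-R)$. By Eq.~(\ref{eq:incr}) and
Lemma \ref{lem:comp}, we may replace $hG$ by $C''hH_{W'}$, where $W'$ is an
independent copy of $W$. In law, this multiplies $H_W$ by
$(1+C''^2h^2)^{1/2}$. Now use (S2).
\QED

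A small overlap therefore has a quadratic cost, which the signal term of
order $m^r$ cannot repay.

\begin{lemma}\label{lem:small}
For each $M$ there is $m_0>0$ such that, for all $T\ge0$,
$\lambda\le\lambda_c+1$ and $\epsilon>0$, the set
$\{\epsilon\le|m|\le m_0\}$ is negligible for $H_J$.
\end{lemma}

\Proof
We first find $q_0>0$, independent of $T$, such that
$\{q\le q_0,\ |m|\ge\epsilon\}$ is negligible. By (S2),
$H_J\le CNq^{r/2}$ w.h.p. Sudakov's bound gives $\E\max H_W\ge cN$. By (S4),
there is $T_1>0$ such that $\E\Phi(H_J)\ge cN/2$ for $T\le T_1$, and a small
$q_0$ works in this range. Let $T\ge T_1$. For $M=\infty$, the functional is
at most $N(Cq^{r/2}-T_1q/2)$, and $q\ge\epsilon^2$. For $M<\infty$, we have
$\pi_M(q\le1/(2M))\le e^{-cN}$. In both cases a small $q_0$ makes the
restricted free energy negative of order $N$, whereas $\E\Phi(H_J)\ge0$.

On $\{q\ge q_0\}$, realize a standard Gaussian vector as
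$g_i=\xi_i|g_i|$. Jensen's inequality in the $|g_i|$ and Lemma
\ref{lem:susc} with $G=\sqrt{\pi/2}\,g\cdot s$ give
\begin{equation}
 \E\Phi(H_W\pm h\,\xi\cdot s;\,q\ge q_0)\le\E\Phi(H_W)+Ch^2N+o(N).
 \label{eq:field}
\end{equation}
Taking $h=x/(2C)$, we obtain
\[
 \E\Phi(H_J;\,q\ge q_0,\ x\le|m|\le2x)
 \le\E\Phi(H_W)-N\Bigl(\frac{x^2}{4C}-\frac{\lambda(2x)^r}r\Bigr)+o(N).
\]
The bracket is positive for $0<x\le m_0$ if $m_0$ is small. Finitely many
such sets cover the remaining region.
\QED

\subsection{Deformation of the Channel}

In this subsection, $\lambda=\lambda_c$. For $\sigma\in\{-1,1\}^N$, write
$J^\sigma_e=\sigma_eJ_e$. The free energy $\Phi(H_J)$ is invariant under
this gauge transformation, so for the rest of Sec.~II we take $\xi=\one$.

Define the matrix $A$ by $(AW)_i=a_r\sum_{e\ni i}W_e$; this is the noise in
the local field at the true message. Let
$K^\sigma=A\,\mathrm{diag}(\sigma_e)A^{\top}$ and $\rho=m(\sigma)$. By (S1),
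\begin{equation}
 K^\sigma_{ii}=\sigma_i\rho^{r-1}+O(N^{-1}),\qquad
 K^\sigma_{ij}=\frac{r-1}N\sigma_i\sigma_j\rho^{r-2}+O(N^{-2})\quad(i\ne j),
 \label{eq:K}
\end{equation}
and $(K^\sigma\one)_i=rK^\sigma_{ii}$. In particular, $Q=AA^\top$ has the
eigenvector $\one$, and it equals $\mathrm{Id}+(r-1)\one\one^\top/N$ up to
$O(1/N)$ in operator norm. The matrix $V=Q^{-1/2}A$ has orthonormal rows, so
$z=VW$ is a standard Gaussian vector. The mean of $J$ is
$\lambda\omega V^\top\one$, where $\omega^2=Q_{11}/r$. For
$y\in\mathbb R^N$, uniformly in $s$,
\begin{equation}
 H_{V^\top y}(s)=m(s)^{r-1}\Bigl[y\cdot s-(1-r^{-1/2})\,m(s)\sum_iy_i\Bigr]
 +O(|y|/\sqrt N).
 \label{eq:HV}
\end{equation}

Let $f$ be smooth and constant outside a compact set, with $\E f(Z)=0$. Let
$\zeta\in\mathbb R$ and $\tilde f=f+\sqrt r\,\zeta$. Applying $\tilde f$
coordinatewise, we deform the received signal to
\[
 J^\delta=J+\delta V^\top\tilde f(z).
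\]
Then $H_{J^\delta}=H_J+\delta D$. By Eq.~(\ref{eq:HV}), up to a uniform
error of expected size $O(\sqrt N)$,
\begin{equation}
 D(s)=m(s)^{r-1}\sum_if(z_i)s_i+\zeta Nm(s)^r .
 \label{eq:D}
\end{equation}
For $0<\rho\le1$, define
\begin{equation}
 \mu_\rho(x)=\E\tanh\Bigl(\lambda^2\rho^{r-1}+\lambda\rho^{r-1}x
 +\lambda\sqrt{\rho^{r-1}-\rho^{2r-2}}\,Z'\Bigr),\qquad\mu_c=\mu_{q_c}.
\end{equation}
Lemma \ref{lem:qc} gives $\E\mu_c(Z)=q_c$.

\begin{lemma}\label{lem:hide}
Suppose that $\E[f(Z)\mu_c(Z)]+\zeta q_c<0$. For all sufficiently small
$\delta\ge0$ and every $(M,T)$,
\[
 \E\Phi(H_J+\delta D)\le\E\Phi(H_W)+o(N).
\]
\end{lemma}

\Proof
Let $p_\delta$ be the density of $\lambda\omega+Z+\delta\tilde f(Z)$ with
respect to the law of $Z$. With message $\sigma$, the deformed channel has
density
\[
 L^\delta_\sigma(J)=\prod_ip_\delta\bigl((VJ^\sigma)_i\bigr)
\]
with respect to pure noise. Put
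${\cal Z}^\delta=2^{-N}\sum_\sigma L^\delta_\sigma$. It suffices to prove
\begin{equation}
 {\cal Z}^\delta(J^\delta)\le e^{o(N)}\quad\text{w.h.p.}
 \label{eq:goal}
\end{equation}
Indeed, a gauge-invariant event of probability $2e^{-cN}$ for $W$ then has
probability at most $o(1)+2e^{-cN/2}$ for $J^\delta$, and we apply (S3).
This transfer is the quiet planting argument \cite{AC}. For $\delta=0$,
Eq.~(\ref{eq:goal}) follows from (B1) and concentration. For $\delta>0$, we
split the sum according to $\rho=m(\sigma)$.

{\it Small overlaps.}
The standard Gaussian vectors $VW$ and $VW^\sigma$ have the symmetric
cross-covariance $\Gamma=Q^{-1/2}K^\sigma Q^{-1/2}$. Since $r\ge3$,
Eq.~(\ref{eq:K}) gives
\begin{equation}
 \|\Gamma\|\le C(|\rho|+N^{-1}),\qquad
 |\one^\top\Gamma\one|+|\Gamma\one|^2+\TR\,\Gamma^2\le C(N|\rho|^3+1).
 \label{eq:Gamma}
\end{equation}
For small $|\rho|$, the same bounds hold for
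$B=\Gamma(\mathrm{Id}-\Gamma^2)^{-1}$. The joint density of the two vectors,
relative to independent ones, is
\[
 \det(\mathrm{Id}-\Gamma^2)^{-1/2}
 e^{x^\top Bx'-\frac12x^\top\Gamma Bx-\frac12x'^\top\Gamma Bx'}
 \le e^{\TR\,\Gamma^2+x^\top Bx'} .
\]
Therefore
\[
 \E L^\delta_\sigma(J^\delta)=\E\bigl[L^\delta_{\one}(W)L^\delta_\sigma(W)\bigr]
 \le e^{\TR\,\Gamma^2}\,\E e^{x^\top Bx'},
\]
where the entries of $x,x'$ are now independent copies of
$\lambda\omega+Z+\delta\tilde f(Z)$. They have a bounded mean $\bar x$ and
are sub-Gaussian, uniformly for small $\delta$. Write
$x=\bar x\one+\hat x$. Averaging over $x'$ bounds the last expectation by
\[
 \E\exp\bigl(\bar x^2\one^\top B\one+C|B\one|^2
 +\bar x\,\hat x^\top B\one+C|B\hat x|^2\bigr).
\]
Linearizing the square by a Gaussian vector gives
$\E e^{2C|B\hat x|^2}\le e^{C'\TR B^2}$ when $\|B\|$ is small. The
Cauchy--Schwarz inequality and Eq.~(\ref{eq:Gamma}) now give
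$\E L^\delta_\sigma(J^\delta)\le e^{C(N|\rho|^3+1)}$. A fraction at most
$e^{-N\rho^2/2}$ of all $\sigma$ has overlap $\rho$. Hence there is
$\rho_0\in(0,q_c)$, independent of small $\delta$, such that
$|\rho|\le\rho_0$ contributes $O(N)$ to $\E{\cal Z}^\delta(J^\delta)$.

{\it Expansion in $\delta$.}
The function $k(x)=x\tilde f(x)-f'(x)$ is Lipschitz, and $\E k(Z)=0$. A
change of variables gives
$\ln p_\delta(x)=\ln p_0(x)+\delta k(x-\lambda\omega)+O(\delta^2)$,
uniformly in $x$. Since $|J^\delta-J|\le C\delta\sqrt N$,
\begin{equation}
 \ln L^\delta_\sigma(J^\delta)=\ln L^0_\sigma(J)+\delta\lambda D(\sigma)
 +\delta\,\Xi(\sigma)+O(\delta^2N),
 \label{eq:expand}
\end{equation}
where $\Xi(\sigma)=\sum_ik((VJ^\sigma)_i-\lambda\omega)$ and
$\ln L^0_\sigma(J)=\lambda H_J(\sigma)-\lambda^2\omega^2N/2$.

{\it Large overlaps.}
We claim that w.h.p., simultaneously for $\rho\ge\rho_0$,
\begin{equation}
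 \frac1N\ln\sum_{m(\sigma)=\rho}2^{-N}L^0_\sigma(J)e^{\delta\lambda D(\sigma)}
 \le\phi_\lambda(\rho)
 +\delta\lambda\rho^{r-1}\bigl(\E[f(Z)\mu_\rho(Z)]+\zeta\rho\bigr)
 +C\delta^2+o(1).
 \label{eq:FP}
\end{equation}
This is a replica symmetric bound on a Franz--Parisi potential
\cite{FP,Guerra}. To prove it, write $H_W=H_{V^\top z}+H_\perp$, with
$H_\perp$ independent of $z$. On the slice $m(\sigma)=\rho$,
Eq.~(\ref{eq:HV}) shows that the first term is
$\rho^{r-1}z\cdot\sigma+o(N)$ and that
\[
 d_{H_\perp}^2=2N\Bigl[\frac{1-R^r}r-\rho^{2r-2}(1-R)\Bigr]+O(1).
\]
Compare $H_\perp$ with $(\rho^{r-1}-\rho^{2r-2})^{1/2}z'\cdot\sigma$, where
$z'$ is another standard Gaussian vector. The function
$(1-R^r)/r-\rho^{r-1}(1-R)$ attains its maximum over $[-\rho,1]$ at
$R=\rho$. Thus Lemma \ref{lem:comp} applies, conditionally on $z$, with
$M=1$, $\beta=\lambda$, $w=\sigma/\sqrt N$, $\epsilon=\rho_0$ and
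\[
 \Delta=2\Bigl[\frac{1-\rho^r}r-\rho^{r-1}(1-\rho)\Bigr].
\]
Next, bound the indicator of the slice by
$e^{\gamma(\sum_i\sigma_i-N\rho)}$, where $\gamma=\lambda^2\rho^{r-1}$. The
sum factorizes. Up to $o(1)$, the mean of the left side of
Eq.~(\ref{eq:FP}) is at most
\[
 \frac{\lambda^2\rho^r}r-\frac{\lambda^2}{2r}+\frac{\lambda^2\Delta}4-\gamma\rho
 +\delta\lambda\zeta\rho^r
 +\E\ln\cosh\Bigl(\gamma+\lambda\rho^{r-1}(Z+\delta f(Z))
 +\lambda\sqrt{\rho^{r-1}-\rho^{2r-2}}\,Z'\Bigr).
\]
At $\delta=0$, this equals $\phi_\lambda(\rho)$. Taylor's formula in
$\delta$, concentration, and a union bound over $\rho$ prove
Eq.~(\ref{eq:FP}).

By hypothesis, the coefficient of $\delta$ in Eq.~(\ref{eq:FP}) is at most
$-3\eta$ in a neighborhood of $q_c$, for some $\eta>0$. On the rest of
$[\rho_0,1]$, we have $\phi_\lambda\le-c$ by Lemma \ref{lem:qc}. For small
$\delta$, the right side of Eq.~(\ref{eq:FP}) is thus at most
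$-2\eta\delta$. This bound also holds for $\rho\le-\rho_0$. For even $r$, it
follows from $\sigma\to-\sigma$. For odd $r$, reversing both $\sigma$ and
$W$ shows that the value at $\delta=0$ is at most
$-2\lambda^2\rho_0^r/r+o(1)$, and $D$ adds at most $C\delta$. By
Eq.~(\ref{eq:expand}), the $\sigma$ with $|\rho|\ge\rho_0$ and
$\Xi(\sigma)\le\eta N$ make an exponentially small contribution to
${\cal Z}^\delta(J^\delta)$.

Finally, by the Nishimori identity, the expected posterior weight of
$\{\Xi>\eta N\}$ is $\Pr(\sum_ik(z_i)>\eta N)\le e^{-cN}$. Since
${\cal Z}^0(J)\le e^{o(N)}$ w.h.p., this set contributes at most $e^{-cN/2}$
to ${\cal Z}^0(J)$ w.h.p. Here $c$ does not depend on $\delta$. By (S2),
$|D|+|\Xi|\le CN$ uniformly w.h.p. The contribution of this set to
${\cal Z}^\delta(J^\delta)$ is therefore at most $e^{-cN/2+C\delta N}$,
which proves Eq.~(\ref{eq:goal}).
\QED

\subsection{Equilibrium State Analysis}

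We now show that, with one exception, the retrieval states at $\lambda_c$
are separated from equilibrium by a free energy gap.

\begin{lemma}\label{lem:gap}
Let $\lambda=\lambda_c$, $0<m_0<1$ and $(M,T)\ne(1,1/\lambda_c)$. Then
\[
 \limsup_{N\to\infty}\frac1N\bigl[\E\Phi(H_J;|m|\ge m_0)-\E\Phi(H_W)\bigr]<0 .
\]
\end{lemma}

\Proof
Suppose that the expression has a nonnegative limit along a subsequence. We
show that $T=1/\lambda_c$ and $M=1$.

{\it Step 1: order parameters.}
For $\theta=(\lambda,v_0,\dots,v_{r-1})$, put
\[
 X_\theta(s)=H_J(s)+v_0|s|^2+\sum_{k=1}^{r-1}v_kH_k(s),\qquad
 \theta_c=(\lambda_c,0,\dots,0).
\]
The functions $N^{-1}\E\Phi(X_\theta)$ are convex and uniformly Lipschitz.
Along a further subsequence, they converge to a convex function $F(\theta)$.
By (S4) and the case $\delta=0$ of Lemma \ref{lem:hide},
$F(\theta_c)=F(0)$. Our supposition gives
\[
 F(\lambda,0,\dots,0)\ge F(\theta_c)+(\lambda-\lambda_c)m_0^r/r
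 \qquad(\lambda>\lambda_c).
\]
For odd $r$, we used here that $\{m\le-m_0\}$ is negligible, by (S1) and
(S4).

By continuity and convexity, there are points $\theta$ arbitrarily close to
$\theta_c$ with the following properties: $\lambda>\lambda_c$ satisfies
(B2), all $v_k$ are positive, $F$ is differentiable at $\theta$, and
$r\partial_\lambda F\ge(m_0/2)^r$. At such a point, define
\[
 m_\theta=(r\partial_\lambda F)^{1/r},\qquad q_\theta=\partial_{v_0}F,\qquad
 \chi_k=\frac k{v_k}\,\partial_{v_k}F\quad(1\le k\le r-1).
\]
We have $\chi_k\ge0$, because $F$ is even and convex in $v_k$. For any fixed
accuracy $\eta>0$, outside a negligible set,
\begin{equation}
 m(s)^r\approx m_\theta^r,\qquad q(s)\approx q_\theta,\qquad
 H_k(s)/N\approx v_k\chi_k/k .
 \label{eq:conc}
\end{equation}
For example, for small $h>0$, w.h.p.,
\[
 \Phi\bigl(X_\theta;\,H_k/N\ge\partial_{v_k}F+\eta\bigr)
 \le\Phi(X_\theta+hH_k)-hN(\partial_{v_k}F+\eta)\le\Phi(X_\theta)-h\eta N/2 .
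\]
The other cases are identical. In particular,
$q_\theta\ge m_\theta^2\ge m_0^2/4$. For $M=\infty$, the linear Gaussian
term $v_1H_1$ makes the maximizers considered below almost surely unique.

{\it Step 2: bounds on the susceptibilities.}
Put $\kappa(x,y)=\sum_{j=0}^{r-2}x^jy^{r-2-j}$, so that
$x^{r-1}-y^{r-1}=\kappa(x,y)(x-y)$. We claim that
\begin{equation}
 \chi_k\le C,\qquad
 \chi_{r-1}\ge\kappa(q_\theta,m_\theta^2/q_\lambda)\,\chi_1,
 \label{eq:chi}
\end{equation}
with $C$ independent of $\theta$.

Let $H_k'$ be a fresh copy of $H_k$. Let $S$ be independent of it and of
$H_1,\dots,H_{r-1}$, with $\E\langle1_S\rangle\to1$. In law, adding $hH_k'$
replaces $v_k$ by $(v_k^2+h^2)^{1/2}$. Dropping $S$ gives an upper bound on
the resulting free energy. Keeping only the points of $S$ that satisfy
Eq.~(\ref{eq:conc}) gives a lower bound. Hence, w.h.p. as $N\to\infty$ and
then $h\to0$,
\begin{equation}
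 N^{-1}\Phi(X_\theta+hH_k';S)=F(\theta)+\frac{h^2\chi_k}{2k}+o(h^2).
 \label{eq:resp}
\end{equation}
Lemma \ref{lem:susc} with $S=\{q\ge m_0^2/8\}$ now gives $\chi_k\le C$.

For the second bound, fix a small $\eta>0$ and draw $n\ge1/\eta$ posterior
samples $\sigma^1,\dots,\sigma^n$ given $J$. Let $s$ be the output for
$X_\theta$. Given $J$, it is independent of the message and the samples. The
Nishimori identity, (B2) and Eq.~(\ref{eq:conc}) give
$|s\cdot\sigma^l|/N\to m_\theta$ and
$|\sigma^l\cdot\sigma^{l'}|/N\to q_\lambda$ for $l\ne l'$. Thus all $2^n$
vectors $x=n^{-1}\sum_l\pm\sigma^l$ satisfy $|x|^2/N\le q_\lambda+2\eta$
w.h.p., and Eq.~(\ref{eq:resp}) applies to the union $S$ of the sets
\[
 S_x=\{s:\ q(s)\ge q_\theta-\eta,\ s\cdot x/N\ge m_\theta-\eta\}.
\]
On $S_x$, let $w(s)$ be the direction of the component of $s$ orthogonal to
$x$, chosen arbitrarily if that component vanishes. If
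$w(s)\cdot w(s')>-\eta$, then
\[
 R\ge R_\eta:=\frac{(m_\theta-\eta)^2}{q_\lambda+2\eta}-\eta>0 .
\]
With $\kappa_\eta=\kappa(q_\theta-\eta,R_\eta)$, Eq.~(\ref{eq:incr}) then
gives $(r-1)d_{H_{r-1}}^2\ge\kappa_\eta|s-s'|^2-C$. Condition on everything
except the fresh copies, and apply Lemma \ref{lem:comp} and concentration on
each $S_x$. We obtain, w.h.p.,
\[
 \Phi(X_\theta+h\sqrt{\kappa_\eta}\,H_1';S)
 \le\Phi(X_\theta+h\sqrt{r-1}\,H_{r-1}';S)+o(N).
\]
By Eq.~(\ref{eq:resp}), $\kappa_\eta\chi_1\le\chi_{r-1}$. Letting
$\eta\to0$ proves Eq.~(\ref{eq:chi}).

{\it Step 3: the response is proportional to the Bayes response.}
In Steps 3 and 4, we restrict $\Phi$ and $\langle\cdot\rangle$ to
$\{m\ge0\}$. This preserves the limit $F(\theta)$: for odd $r$ by
Eq.~(\ref{eq:conc}), and for even $r$ because the law of $X_\theta$ is
invariant under $s\to-s$. Equation~(\ref{eq:conc}) remains valid, and now
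$m(s)\to m_\theta$.

The function $x\mapsto\E[\langle s_1\rangle\,|\,z_1=x]$ is bounded by $1$.
Let $\mu_\theta$ be a subsequential weak limit of it in $L^2$ of the
Gaussian measure. The sites are exchangeable, so
$\E\mu_\theta(Z)=m_\theta$, and Eq.~(\ref{eq:D}) gives
\[
 N^{-1}\E\langle D\rangle\to
 m_\theta^{r-1}\bigl(\E[f(Z)\mu_\theta(Z)]+\zeta m_\theta\bigr).
\]
Take $f,\zeta$ and $\delta>0$ as in Lemma \ref{lem:hide}. By convexity,
$\Phi(X_\theta+\delta D)\ge\Phi(X_\theta)+\delta\langle D\rangle$. That
lemma and the Lipschitz dependence on $\theta$ imply
\begin{equation}
 \delta\,m_\theta^{r-1}\bigl(\E[f(Z)\mu_\theta(Z)]+\zeta m_\theta\bigr)
 \le C|\theta-\theta_c| .
 \label{eq:rigid}
\end{equation}

Choose a sequence $\theta\to\theta_c$ along which $m_\theta\to m_*>0$,
$q_\theta\to q_*$, $\chi_k\to\chi_k^*$, and $\mu_\theta\to\mu_*$ weakly. By
Eq.~(\ref{eq:rigid}), $\zeta<-\E[f\mu_c]/q_c$ implies
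$\zeta\le-\E[f\mu_*]/m_*$. Using both $f$ and $-f$, we get
$\E[f\mu_*]/m_*=\E[f\mu_c]/q_c$. The admissible $f$ are dense among the
centered functions in $L^2$, and both $\mu_*/m_*$ and $\mu_c/q_c$ have mean
one. These two functions therefore coincide. Put
\[
 u_\theta(t)=\E\mu_\theta(Z+t)=\E\bigl[\mu_\theta(Z)e^{tZ-t^2/2}\bigr].
\]
Then $u_\theta(t)\to u_*(t)$ and $u_\theta'(0)\to u_*'(0)$, where
\begin{equation}
 u_*(t)=\frac{m_*}{q_c}\,\E\tanh\Bigl(\lambda_c(\lambda_c+t)q_c^{r-1}
 +\lambda_cq_c^{(r-1)/2}Z\Bigr).
 \label{eq:bayes}
\end{equation}

{\it Step 4: cavity calculation of the response.}
Fix $\theta$ and $t$. Since $z_1-(AW)_1\to0$ in $L^2$, the weight
$e^{tz_1-t^2/2}$ asymptotically shifts each $W_e$ with $1\in e$, $|e|=r$, by
$ta_r$. Thus $u_\theta(t)$ is the limit of $\E\langle s_1\rangle$ for the
Hamiltonian $X_\theta+ts_1m_1(s)$, where
\[
 m_1(s)=a_r^2\sum_{e\ni1}s_{e\setminus\{1\}}=m(s)^{r-1}+O(1/N).
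\]

We first compute the slope at $t=0$. By Eq.~(\ref{eq:conc}), the expected
free energy increments caused by $ts_1m_1(s)$ and by $ts_1m_\theta^{r-1}$
differ by $o(1)$. They are convex in $t$, and $u_\theta$ is continuous, so
their derivatives have the same limit. The second perturbation shifts the
coefficient $W_{\{1\}}$ of $s_1$ in $H_1$ by $t'=tm_\theta^{r-1}/v_1$. Hence
\[
 u_\theta(t)=\lim_N\E\bigl[\langle s_1\rangle e^{t'W_{\{1\}}-t'^2/2}\bigr],
\]
with the bracket taken at $t=0$. The remainder after the linear term is
$O(t'^2)$, uniformly in $N$. Moreover
$\E[\langle s_1\rangle W_{\{1\}}]=\E\langle H_1\rangle/N\to v_1\chi_1$.
Therefore
\begin{equation}
 u_\theta'(0)=m_\theta^{r-1}\chi_1 .
 \label{eq:slope}
\end{equation}

For general $t$, write
$X_\theta+ts_1m_1=X^0+s_1\ell+v_0s_1^2$, where $X^0$ and $\ell$ do not
involve $s_1$. Let $H_k^0$ be $H_k$ at $s_1=0$, and put $v_r=1$. Since
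$a_{k+1}=a_k\sqrt{k/N}$, the local field is
\[
 \ell=(\lambda+t)m_1+v_1W_{\{1\}}
 +\sum_{k=1}^{r-1}v_{k+1}\sqrt{k/N}\,\tilde H_k ,
\]
where $\tilde H_k$ is a copy of $H_k^0$, independent of $X^0$. We may
replace the restriction $m\ge0$ by $\sum_{i\ge2}s_i\ge0$, because they
differ on a negligible set. For $\tau\in[-1,1]$, let
$\langle\cdot\rangle_\tau$ be the state of $s_2,\dots,s_N$ for
$X^0+\tau\ell$. This Hamiltonian differs from $X_\theta$ uniformly by
$O(\sqrt N)$ w.h.p., so Eq.~(\ref{eq:conc}) holds for it.

We find the law of $\ell$ by a stochastic stability argument \cite{AiC}. Put
$\epsilon_k=\tau v_{k+1}\sqrt{k/N}/v_k$. The state depends on $H_k^0$ and
$\tilde H_k$ only through $H_k^0+\epsilon_k\tilde H_k$, which is independent
of $\tilde H_k-\epsilon_kH_k^0$. Write
\[
 v_{k+1}\sqrt{k/N}\,\tilde H_k
 =v_{k+1}\sqrt{k/N}\,(\tilde H_k-\epsilon_kH_k^0)
 +\tau v_{k+1}^2\frac{kH_k^0}{Nv_k}.
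\]
Given a sample from the state, the first term is a centered Gaussian with
variance $v_{k+1}^2q_\theta^k+o(1)$. The second tends to
$\tau v_{k+1}^2\chi_k$. Under $\E\langle\cdot\rangle_\tau$, the field $\ell$
therefore converges in law to
\begin{equation}
 (\lambda+t)m_\theta^{r-1}+\tau\sum_{k=1}^{r-1}v_{k+1}^2\chi_k
 +\Bigl(\sum_{k=1}^rv_k^2q_\theta^{k-1}\Bigr)^{1/2}Z .
 \label{eq:cavity}
\end{equation}
The middle term is the counterpart of the reaction term in \cite{Takata}.

Let $\vartheta(x)=1-\tanh(x/T)$, read as $1-\sgn\,x$ at $T=0$. Given the
other units, the mean of $1-s_1$ lies between $\vartheta(\ell+2v_0)$ and
$\vartheta(\ell-2v_0)$, for every $M$. Given $s_1=\tau$, the other units are
in the state $\langle\cdot\rangle_\tau$. In that state, $\ell$ is
stochastically increasing in $\tau$. For finite $M$, this is a property of
exponential tilting; for $M=\infty$, it follows by comparing two maximizers.
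So $\E\langle1-s_1\rangle$ lies between
$\E\langle\vartheta(\ell+2v_0)\rangle_1$ and
$\E\langle\vartheta(\ell-2v_0)\rangle_{-1}$. Splitting according to whether
$s_1\ge\tau$, the Cauchy--Schwarz and Markov inequalities also give, for
$\tau<1$,
\[
 \E\langle1-s_1\rangle\le\E\langle\vartheta(\ell-2v_0)\rangle_\tau
 +\Bigl(\frac{\E\langle1-s_1\rangle}{1-\tau}\,
 \E\langle\vartheta(\ell-2v_0)^2\rangle_{-1}\Bigr)^{1/2}.
\]
Let $N\to\infty$ and then $\theta\to\theta_c$, using Eqs.~(\ref{eq:chi}) and
(\ref{eq:cavity}). With
\[
 y=(\lambda_c+t)m_*^{r-1},\qquad b=\chi^*_{r-1},\qquad
 \Theta_j(x)=\E\,\vartheta\bigl(x+q_*^{(r-1)/2}Z\bigr)^j,
\]
we obtain
\begin{gather}
 \Theta_1(y+b)\le1-u_*(t)\le\Theta_1(y-b),\label{eq:sand}\\
 1-u_*(t)\le\Theta_1(y+\tau b)
 +\Bigl(\frac{1-u_*(t)}{1-\tau}\,\Theta_2(y-b)\Bigr)^{1/2}.\label{eq:fine}
\end{gather}

{\it Step 5: comparison of the two responses.}
Let $t\to\infty$. Equation~(\ref{eq:sand}) gives $u_*(t)\to1$. By
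Eq.~(\ref{eq:bayes}), $m_*=q_c$ and
\begin{equation}
 1-u_*(t)\sim2\exp\bigl(-2\lambda_cy+2\lambda_c^2q_c^{r-1}\bigr).
 \label{eq:tail}
\end{equation}
At $T=0$, $\Theta_1$ has a Gaussian tail, which contradicts
Eqs.~(\ref{eq:sand}) and (\ref{eq:tail}). For $T>0$, dominated convergence
gives
\[
 \Theta_1(x)\sim2\exp\bigl(-2x/T+2q_*^{r-1}/T^2\bigr),\qquad
 \Theta_2(x)=O(e^{-4x/T}).
\]
The decay rates in Eqs.~(\ref{eq:sand}) and (\ref{eq:tail}) agree only if
$T=1/\lambda_c$.

At this temperature, the last term of Eq.~(\ref{eq:fine}) is
$o(e^{-2\lambda_cy})$. Comparing prefactors and letting $\tau\to1$, we find
\begin{equation}
 b\le\lambda_c(q_*^{r-1}-q_c^{r-1})=\lambda_c\,\kappa(q_*,q_c)\,(q_*-q_c).
\end{equation}
On the other hand, Eq.~(\ref{eq:bayes}) and Lemma \ref{lem:qc} give
$u_*'(0)=\lambda_cq_c^{r-1}(1-q_c)$. By Eq.~(\ref{eq:slope}),
$\chi_1^*=\lambda_c(1-q_c)$. Since $m_\theta^2/q_\lambda\to q_c$,
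Eq.~(\ref{eq:chi}) yields
\begin{equation}
 b\ge\lambda_c\,\kappa(q_*,q_c)\,(1-q_c).
\end{equation}
Thus $q_*=1$.

This is impossible for $M\ge2$. By (S2), w.h.p. every configuration has at
least $N/2$ sites whose local field is bounded by a constant. At such a
site, the conditional mean of $1-s_i^2$ is at least $c>0$, because $T>0$ and
$M\ge2$. Hence $q_\theta\le1-c/2$, uniformly near $\theta_c$. We conclude
that $M=1$.
\QED

\section{Result}

\subsection{Decoding Ability near the Bayes Threshold}

\begin{theorem}\label{thm:main}
Let $r\ge3$.
\begin{itemize}
\item[(a)] For each $M\in\{2,3,\dots,\infty\}$, there is $\delta>0$ such
that the decoder $(M,T)$ fails for all $T\ge0$ and all
$\lambda\le\lambda_c+\delta$. This includes the NMF decoder and the MAP
inference.
\item[(b)] For each $\epsilon>0$, there is $\delta>0$ such that the binary
decoder $(1,T)$ fails for all $T\ge0$ with $|T-1/\lambda_c|\ge\epsilon$ and
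all $\lambda\le\lambda_c+\delta$.
\item[(c)] The decoder $(1,1/\lambda_c)$ retrieves for every
$\lambda>\lambda_c$.
\end{itemize}
\end{theorem}

\Proof
For (a) and (b), take $m_0$ from Lemma \ref{lem:small}. It remains to show
that $\{|m|\ge m_0\}$ is negligible. For $\lambda\le\lambda_c+1$, its
expected free energy is at most $N(C-Tm_0^2/2)+o(N)$. This settles all
sufficiently large $T$.

The remaining temperatures form a compact set. Lemma \ref{lem:gap} gives a
gap at each of them, and (S4) extends it to a neighborhood. So there is
$c>0$ such that, at $\lambda_c$ and at all these temperatures,
\[
 \E\Phi(H_J;|m|\ge m_0)\le\E\Phi(H_W)-cN
\]
for large $N$. By (S1), changing $\lambda_c$ to any
$\lambda\le\lambda_c+\delta$ raises the free energy of $\{m\ge m_0\}$ by at
most $\delta N/r+O(1)$. By symmetry, the expected free energy of
$\{m\le-m_0\}$ is no larger, up to $O(1)$. We take $\delta<\min(c,1)$ and
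use (S4).

For (c), let $\lambda'\downarrow\lambda_c$ through values satisfying (B2).
At S/N ratio $\lambda'$ and temperature $1/\lambda'$, the Gibbs measure is
the posterior. By Lemma \ref{lem:qc}, it concentrates on
$S=\{m^r\ge(q_c/2)^r\}$. Hence
$\E\Phi(H_J;S)\ge\E\Phi(H_W)-o(N)$. By Lipschitz continuity, this also holds
at $\lambda_c$ and $T=1/\lambda_c$. Raising the S/N ratio to $\lambda$ adds
at least $N(\lambda-\lambda_c)(q_c/2)^r/r-O(1)$ on $S$. The expected free
energy of $\{|m|\le\eta\}$ is at most
$\E\Phi(H_W)+N\lambda\eta^r/r+O(1)$, so this set is negligible for small
$\eta$.
\QED

Parts (a) and (c) give a region `B' for every $r\ge3$, and they show that no
choice of the analog temperature removes the loss. Part (b) places the
ferromagnetic boundary of the binary model strictly beyond $\lambda_c$ at
every $T\in[0,1/\lambda_c)$. This extends the reentrance found in
\cite{Nishimori,Pei} to the whole low temperature range. The condition
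$r\ge3$ cannot be dropped, since the boundary is vertical for $r=2$
\cite{Pei}.

\subsection{Overlap of the Decoded Bits}

The analog decoder reports the signs of a maximizer $\hat s$. Its
performance in \cite{Takata} is measured by
$M_o=N^{-1}\sum_i\xi_i\,\sgn\,\hat s_i$; we take $\sgn\,0=0$. Taking signs
does not restore the message.

\begin{theorem}
For $M=\infty$, under the conditions of Theorem \ref{thm:main}(a),
$M_o\to0$ in probability.
\end{theorem}

\Proof
At $T=0$, the maximizers are almost surely vertices, so $M_o=m(\hat s)$. Let
$T>0$. The functional is at most $N(Cq^{r/2}-Tq/2)$ w.h.p. Hence, w.h.p.,
either $\hat s=0$ or $q(\hat s)\ge q_0$, for some $q_0>0$. Only the second
case needs an argument.

Let $\varphi(x)$ be $x/\eta$ clipped to $[-1,1]$. The proof of
Eq.~(\ref{eq:field}) applies to $\sum_i\xi_i\varphi(s_i)$ in place of
$\xi\cdot s$. On $\{q\ge q_0\}$, a value of this sum of order $N$ thus costs
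an amount of order $N$ in the pure noise functional. The signal term at
$\hat s$ is $o(N)$, since $m(\hat s)\to0$. Therefore
$N^{-1}\sum_i\xi_i\varphi(\hat s_i)\to0$.

It remains to bound the fraction of sites with $|\hat s_i|<\eta$. Let $s^0$
maximize the functional with $s_1=0$, subject to $q\ge q_0/2$. It is
independent of the couplings containing site $1$. Given $s^0$ and $\xi$, the
field $\partial_1H_J(s^0)$ is Gaussian with variance at least $c$.
Optimizing over $s_1$ adds $T\ln\cosh(\partial_1H_J/T)$ to the functional.
The optimality of $s^0$ and of $\hat s$ then gives
$|\partial_1H_J(\hat s)|\ge|\partial_1H_J(s^0)|$. Since
$\hat s_1=\tanh(\partial_1H_J(\hat s)/T)$,
\[
 \Pr\bigl(q(\hat s)\ge q_0,\ |\hat s_1|<\eta\bigr)\le C\eta .
\]
The same holds at every site, and we let $\eta\to0$.
\QED

\subsection{Comparison with the Binary Model at High Temperature}

Put $T_0=\max_{0<x\le1}x^r/I(x)$, which lies between $1/\ln2$ and $2$. The
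following statement gives a region `A' for every $r\ge3$.

\begin{theorem}
Let $T\ge T_0$. On the nonempty interval
\[
 \frac{rT}{T_0}<\lambda<
 \min_{0<x\le1}\Bigl[\frac{rT\,I(x)}{x^r}+\frac{x^r}{2T}\Bigr],
\]
the analog decoder $(\infty,T)$ retrieves and the binary decoder $(1,T)$
fails.
\end{theorem}

\Proof
The first term in the bracket is at least $rT/T_0$ and diverges as $x\to0$.
The interval is therefore nonempty.

On the sphere $|s|^2=N$, we have
$d_{H_W}^2\le2N(1-R^r)/r\le|s-s'|^2$. The Sudakov--Fernique inequality,
concentration and homogeneity give $H_W\le(1+o(1))Nq^{r/2}$ w.h.p. Since $I$
is a convex function of $x^2$,
\[
 Nq^{r/2}\le NT\,I(\sqrt q)\le T\sum_iI(s_i).
\]
On $\{|m|\le\eta\}$, the analog functional is thus at most
$N\lambda\eta^r/r+o(N)$. At $s=x\xi$, with $x$ attaining $T_0$, it equals
$Nx^r(\lambda/r-T/T_0)+o(N)$. This is larger when $\eta$ is small, so the
analog decoder retrieves.

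For the binary model with pure noise, the second moment of the partition
function divided by its squared mean is at most
$C\sum_\rho e^{-N\rho^2/2+N|\rho|^r/(rT^2)}=O(N)$. The Paley--Zygmund
inequality and (S3) give $\E\Phi(H_W)=N/(2rT)+o(N)$. On the slice $m=x$, the
part of $H_W$ independent of $H_W(\xi)$ has variance
$N(1-x^{2r})/r+O(1)$. By Jensen's inequality, the expected free energy of
the slice is at most
\[
 N\Bigl[\frac{\lambda|x|^r}r-T\,I(x)+\frac{1-x^{2r}}{2rT}\Bigr]+o(N).
\]
For $\lambda$ in the stated interval, the bracket is less than $1/(2rT)$ for
every $x\ne0$. Hence $\{|m|\ge\eta\}$ is negligible for every $\eta>0$.
\QED

\section{Conclusion}

We have determined which equilibrium decoders of the Sourlas code, from the
binary model to the analog model, attain the Bayes threshold. For every
$r\ge3$, only the binary model at the critical Nishimori temperature does.
The decay rate of the local response selects the temperature, and the
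reaction term then excludes all units other than binary ones. At high
temperature, the analog model nevertheless retrieves on a strictly larger
range of S/N ratios than the binary model.

Our proof gives no numerical value for the gap $\delta$. It concerns Gibbs
states and global maximizers. It does not exclude metastable retrieval
states, which an iteration started at the true message can reach.

\end{document}
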